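\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof That Sequencing the Bends of a Paperclip Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arkin, Fekete, and Mitchell proved that deciding whether a planar chain can be unfolded by straightening its joints one after another is NP-complete, even for rectilinear chains. We give a simpler proof. Our chain consists of a frame of nine links, a plain staircase that lists the input numbers, and one more link. The frame opens only if the staircase is stretched to a prescribed point at the limit of its reach, so a single inequality rules out every unintended shape of the staircase.
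\end{abstract}

\section{Introduction}

A machine that forms wire makes one bend at a time and does not return to a bend that it has finished. Run backwards, this process raises the following question: \emph{Can the joints of a given planar chain be straightened, each in one motion and in some order, so that the chain never crosses itself?} This is the \textsc{Wire Bend Sequencing} problem of Arkin, Fekete, and Mitchell, who showed that it is weakly NP-complete \cite[Theorem~3.1]{afm}. The purpose of this paper is to prove their theorem more simply.

\subsection{Motivation and Related Work}

When joints may move together, every planar chain that does not touch itself can be straightened \cite{cdr,streinu}. The hardness therefore comes from the rule that joints are straightened singly and completely.

The proof in \cite{afm} is the only earlier one we know. It builds a chain of $4n+26$ links from a \textsc{Partition} instance with $n$ numbers. A frame of thirteen links stays locked until a key has been \emph{collapsed} into a thin strip. Collapsing needs hinges that can be used repeatedly, so each hinge is simulated by four joints, and the key is taken through two intermediate shapes. For the converse, a series of distance estimates locates the last link and confines the rest of the key.

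We keep from \cite{afm} the plan of a frame and a key, and the idea of locking the frame by doubling it back on itself. Encoding numbers as link lengths goes back to the ruler folding problem of Hopcroft, Joseph, and Whitesides \cite{hjw}. Staircases whose steps position a long piece against an obstacle were used by Soss and Toussaint \cite{st} for fixed-angle chains and by Arkin et al.\ \cite{map} for map folding.

What we change is that the key has to be \emph{stretched}. A rectilinear path of length $\lambda$ that ends $x$ to the east and $d$ to the south of its start satisfies $x+d\le\lambda$, with equality only if every link points east or south. Our frame forces equality and prescribes $d$. No hinge gadget is then needed, and the other shapes of the key never have to be examined.

\subsection{Summary of Results}

\begin{description}
\item[(1)] We reduce \textsc{Subset Sum} with $n$ numbers to \textsc{Wire Bend Sequencing} for an explicit rectilinear chain of $2n+11$ links. Solvable instances are unfolded in three monotone passes, where \cite{afm} uses four. The reduction is valid whether or not the wire is allowed to touch itself.
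\item[(2)] To complete the proof of NP-completeness, we show how to verify a bend sequence in polynomial time.
\end{description}

The separate results of \cite{afm} on partial bends and on special bend orders are not treated here.

\section{Preliminaries}

A \emph{chain} has vertices $b_0,\dots,b_{m+1}$ in the plane, rigid \emph{links} $b_ib_{i+1}$, and \emph{joints} $b_1,\dots,b_m$. Links are directed away from $b_0$. The chain is \emph{strongly simple} if it has no self-intersection, and \emph{simple} if arbitrarily small perturbations of its vertices make it strongly simple. Two links \emph{cross} if they are not parallel and share a point interior to both. A crossing survives small perturbations, so a simple chain has none.

To \emph{straighten} a joint is to rotate the part of the chain on one side of it until the two incident links are aligned, with their angle moving monotonically to $\pi$. Either side may be regarded as fixed. The joint is \emph{foldable} if the chain is simple throughout this motion. \textsc{Wire Bend Sequencing} asks whether the joints can be ordered so that each is foldable once its predecessors have been straightened. A \emph{monotone pass} is a stretch of such an order in which the indices increase, or one in which they decrease.

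A chain is \emph{rectilinear} if its links are alternately horizontal and vertical. Every bend is then a quarter turn, after which all links are again axis-parallel.

\begin{observation}\label{obs:arc}
Suppose that, strictly between the start and the end of such a quarter turn, a moving vertex passes transversally through an interior point of a fixed link. Then the joint is not foldable.
\end{observation}

\begin{proof}
A moving link at that vertex is not axis-parallel at that instant. It therefore crosses the fixed link just before or just after.
\end{proof}

\section{The Hardness Result}

\begin{thm}[Arkin, Fekete, and Mitchell]\label{thm:main}
\textsc{Wire Bend Sequencing} is (weakly) NP-complete, and remains so for strongly simple rectilinear chains.
\end{thm}

\begin{proof}
Membership in NP is Lemma~\ref{lem:np} below. For hardness we use the NP-complete problem \textsc{Subset Sum} \cite{gj}: given positive integers $a_1,\dots,a_n$ and $t\le A=\sum_i a_i$, is there a set $I$ with $\sum_{i\in I}a_i=t$?

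Put $B=A+1$, $\Lambda=(n+1)B+A$, and $\eps=1/(100\Lambda^2)$. Multiply all of $a_i,t,A,B$ by $\eps$, keeping their names, and let $\lambda=\eps\Lambda$. These numbers are now multiples of $\eps$, and
\[
t\le A<B<\lambda\le 0.01,\qquad \lambda^2<\eps/2 .
\]

\paragraph{The chain.}
There are three parts; see Figure~\ref{fig:chain}. With $w=7-\lambda+t$, so that $6.99<w<7$, the \emph{frame} has vertices
\[
\begin{array}{lllll}
b_0=(1,3), & b_1=(1,9), & b_2=(8,9), & b_3=(8,0), & b_4=(9,0),\\
b_5=(9,10), & b_6=(0,10), & b_7=(0,0), & b_8=(w,0), & b_9=(w,4).
\end{array}
\]
The \emph{key} is a staircase of total length $\lambda$ from $b_9$ to $b_{2n+10}$. Its $n+1$ \emph{treads} have length $B$ and point east. Between them are $n$ \emph{risers}, which have lengths $a_1,\dots,a_n$ and point south. The last link, the \emph{pointer}, has length $5+t-\eps/2$ and points north. We call its free end $z$. All coordinates are multiples of $\eps/2$ and can be computed in polynomial time.

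\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[dashed] (1,3) arc (-81.87:-8.13:7.071);
\draw[very thick] (1,3)--(1,9)--(8,9)--(8,0)--(9,0)--(9,10)--(0,10)--(0,0)--(5.5,0)--(5.5,4);
\draw (5.5,4)--(5.8,4)--(5.8,3.83)--(6.1,3.83)--(6.1,3.72)--(6.4,3.72)--(6.4,8.35);
\foreach \x/\y in {1/3,1/9,8/9,8/0,9/0,9/10,0/10,0/0,5.5/0,5.5/4,6.4/8.35}
  \fill (\x,\y) circle (0.1);
\node[below] at (1,3) {$b_0$};
\node[below right] at (1,9) {$b_1$};
\node[below left] at (8.1,9) {$b_2$};
\node[below] at (8,0) {$b_3$};
\node[below] at (9,0) {$b_4$};
\node[above] at (9,10) {$b_5$};
\node[above] at (0,10) {$b_6$};
\node[below] at (0,0) {$b_7$};
\node[below] at (5.5,0) {$b_8$};
\node[below left] at (5.5,4.1) {$b_9$};
\node[left] at (6.4,8.35) {$z$};
\node at (6.6,3.1) {key};
\end{tikzpicture}
\caption{The chain, with the key greatly enlarged. The dashed arc has center $b_6$ and radius $\sqrt{50}$, and it joins $b_0$ to $(7,9)$. The frame can open only at $b_6$, and only if $z$ clears this arc while staying below $b_1b_2$.}
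\label{fig:chain}
\end{figure}

Call $b_1,\dots,b_8$ the \emph{frame joints}. Until one of them is straightened we hold the frame fixed, and the following two facts apply whatever the key does. First, because the key is short,
\begin{equation}\label{eq:near}
\text{the key is within $0.02$ of $(7,4)$, and $z$ is within $0.03$ of $(7,4)+5e$,}
\end{equation}
where $e$ is the unit direction of the pointer. Second, suppose that, between two bends, the pointer points north and the key ends $x$ to the east and $d$ to the south of $b_9$. Then
\begin{equation}\label{eq:tip}
z=(7-\alpha,\ 9-\eps/2-\beta),\qquad\text{where } \alpha=\lambda-t-x,\quad \beta=d-t .
\end{equation}
Both $\alpha$ and $\beta$ are multiples of $\eps$. Since $\alpha-\beta=\lambda-(x+d)$,
\begin{equation}\label{eq:stretch}
\text{$\beta\le\alpha$, with equality exactly if all links of the key point east or south.}
\end{equation}

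A \emph{stair} is a configuration in which the frame is intact, the treads point east, each riser points east or south, the pointer points north, and $\beta\ge0$. In a stair the key runs monotonically to the southeast and $z$ is below $b_1b_2$, so the chain is strongly simple. The initial chain is a stair, with $\beta=A-t$.

\begin{claim}\label{cl:swing}
In a stair, let $c$ be an end of a riser such that the link entering $c$ points east. Then the part after $c$ can make a counterclockwise quarter turn about $c$ without touching the part before $c$.
\end{claim}

\begin{proof}
Use coordinates $(X,Y)$ with origin $c$. The subchain from $b_8$ to $c$, without $c$, lies in the region $X<0$, $Y\le A$. The moving part of the key starts in the quadrant $X\ge0\ge Y$, so it keeps $X\ge0$. A point of the pointer starts with $X\ge B$, so after turning through $\varphi\in[0,\pi/2]$ it satisfies $X\cos\varphi+Y\sin\varphi\ge B>A$. Hence neither enters that region.

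The rest of the frame avoids the open rectangle $(1,8)\times(0,9)$. By \eqref{eq:near}, the moving part stays in this rectangle unless $z$ reaches its top. If $z$ starts at $(X,Y)=(u,v)$, then $0<u\le\lambda$ and $v>4$, so $z$ rises by at most $\sqrt{u^2+v^2}-v\le u^2/(2v)<\eps/2$. By \eqref{eq:tip}, it starts at least $\eps/2$ below the top.
\end{proof}

\paragraph{From a subset to a bend sequence.}
Suppose that $\sum_{i\in I}a_i=t$. We unfold the chain in three passes, keeping it strongly simple.

\emph{Pass 1.} For each $i\notin I$ in increasing order, straighten the first and then the second joint of riser $i$. This makes the riser point east and restores the directions of all other links. The risers in $I$ still point south, so the result is again a stair. The first of the two bends is the motion of Claim~\ref{cl:swing} in the old stair. The second is the motion of Claim~\ref{cl:swing} in the new stair, run backwards. At the end of the pass $\alpha=\beta=0$, so $z=(7,9-\eps/2)$.

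\emph{Pass 2.} Straighten $b_6$ by turning the \emph{lid} $b_0\cdots b_6$ counterclockwise. Each point of the lid other than $b_6$ moves up and to the right until it is above the line $y=10$, where it remains and where there is nothing to hit. So the lid avoids $b_6b_7$. The subchain from $b_7$ to $z$ lies in the region $x\le7$, $y<9$. It is therefore missed by $b_1\cdots b_6$, all of whose points start with $x\ge8$ or $y\ge9$. It also lies outside the closed disk of radius $\sqrt{50}$ about $b_6$, and this disk contains $b_0b_1$ throughout. The lid ends in the half-plane $y\ge10$.

\emph{Pass 3.} Straighten the remaining joints in decreasing order. When $b_i$ is reached, the part after it is a single segment. This segment stays in the closed quadrant at $b_i$ spanned by the directions of the two links at $b_i$. In the orientation of Figure~\ref{fig:chain}, the quadrants are as follows.
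\begin{center}
\begin{tabular}{ccccc|ccccc}
$b_{2n+10}$ & ends of risers & $b_9$ & $b_8$ & $b_7$ & $b_5$ & $b_4$ & $b_3$ & $b_2$ & $b_1$\\ \hline
NE & SE & NE & NE & SE & NW & NE & SE & SE & NE
\end{tabular}
\end{center}
For $i\ge7$, the quadrant meets $b_6\cdots b_i$ only at $b_i$. The segment also misses the lid, since it never rises above height $4+\lambda+(5+t)<10$. For $i\le5$, turn the plane so that the lid is back in its original position. The quadrant then meets $b_0\cdots b_i$ only at $b_i$. Thus the chain can be straightened.

\paragraph{From a bend sequence to a subset.}
Now suppose that the chain can be straightened. Consider the configuration just before the first frame joint is straightened.

This joint must be $b_6$. For each of the other seven, the table gives a vertex whose quarter circle about the joint passes through a link on the other side of the joint, so Observation~\ref{obs:arc} applies. Only the frame is involved.
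\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
joint & vertex & arc ends at & link hit & at the point\\ \hline
$b_1$ & $b_0$ & $(-5,9)$ & $b_6b_7$ & $(0,\,9-\sqrt{35})$\\
$b_2$ & $b_0$ & $(2,16)$ & $b_6b_7$ & $(0,\,9-\sqrt{21})$\\
$b_3$ & $b_0$ & $(5,-7)$ & $b_7b_8$ & $(8-\sqrt{58},\,0)$\\
$b_4$ & $b_0$ & $(6,-8)$ & $b_7b_8$ & $(9-\sqrt{73},\,0)$\\
$b_5$ & $b_0$ & $(16,2)$ & $b_7b_8$ & $(9-\sqrt{13},\,0)$\\
$b_7$ & $b_9$ & $(4,-w)$ & $b_2b_3$ & $(8,\,\sqrt{w^2-48})$\\
$b_8$ & $b_9$ & $(w+4,0)$ & $b_2b_3$ & $(8,\,\sqrt{16-(8-w)^2})$
\end{tabular}
\end{center}

The pointer must point north or west. It starts out pointing north, and each bend turns it through a right angle. By \eqref{eq:near}, it would cross $b_2b_3$ if it pointed east. It cannot turn from west to south either: two thirds of the way through that turn, $z$ would be within $0.04$ of $(4.5,-0.33)$, and the pointer would cross $b_7b_8$.

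Next, the distance $r$ from $b_6$ to $z$ satisfies $r^2\ge50$. Indeed, with the lid held fixed, straightening $b_6$ carries $z$ clockwise from the region $x>1$, $y<10$ into the half-plane $x<0$. It passes the line $x=1$ at height $10-\sqrt{r^2-1}$. We have $r^2>2$ by \eqref{eq:near}, so if $r^2<50$ this point is interior to $b_0b_1$, contrary to Observation~\ref{obs:arc}.

A pointer that points west has $z$ within $0.03$ of $(2,4)$, which gives $r^2<41$. So it points north, and \eqref{eq:tip} applies. The pointer does not cross $b_1b_2$, so $\beta\ge-\eps/2$. As $\beta$ is a multiple of $\eps$, this and \eqref{eq:stretch} give $0\le\beta\le\alpha$. If $\alpha>0$, then $\eps\le\alpha\le2\lambda<2$, and
\[
r^2=(7-\alpha)^2+(1+\eps/2+\beta)^2\le(7-\alpha)^2+(1+2\alpha)^2=50-5\alpha(2-\alpha)<50 ,
\]
a contradiction. Hence $\alpha=\beta=0$. By \eqref{eq:stretch}, every link of the key points east or south, and those that point south have total length $d=t$. None of these is a tread, because $B>t$. So they are risers, and their lengths solve the \textsc{Subset Sum} instance.
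\end{proof}

A solvable instance was unfolded in three monotone passes, while an unsolvable one has no bend sequence at all. Hardness therefore persists if the number of passes is limited to three, or to four as in \cite{afm}. The consequence for sheet metal noted in \cite{afm} also follows, by taking the product of the chain with an interval.

\section{Verifying a Bend Sequence}

For rectilinear chains with rational coordinates, time in the next lemma is counted in bit operations. For arbitrary angles we assume exact real arithmetic, as the feasibility test in \cite{afm} does.

\begin{lem}\label{lem:np}
Given a chain and an order of its joints, one can decide in polynomial time whether each joint is foldable in its turn.
\end{lem}

\begin{proof}
To handle self-touching we use two facts from \cite[Theorem~1 and Remark~1]{aaet}. A closed polygon is \emph{weakly simple} if arbitrarily small perturbations of its vertices remove all self-intersections. For a $k$-gon this can be tested in $O(k\log k)$ time. Moreover, if no edges cross, the answer depends only on the combinatorial embedding of the graph that the polygon traces and on its walk in that graph. These facts apply to chains, because a chain is simple exactly if the polygon that runs along it and back is weakly simple: thicken a perturbed chain, or discard the return half of a perturbed polygon.

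Parametrize a bend by $s=\tan(\varphi/2)$, where $\varphi$ is the angle turned so far. For any vertices $p,q,q'$, the determinant and the inner product of $q-p$ and $q'-p$ become polynomials in $s$ of degree at most four when multiplied by $(1+s^2)^2$. The roots of the nonzero ones cut the range of $s$ into $O(m^3)$ open intervals. On each interval all signs are constant, and hence so are all crossings, incidences, and cyclic orders of links. One test of simplicity per interval therefore suffices. The ends of the intervals need no test, since a limit of simple chains is simple.

A rectilinear chain with rational coordinates can be scaled to integer coordinates, and these remain integers of polynomial size after every bend. Root isolation then gives rational test values of polynomial size.
\end{proof}

\section{Conclusion}

Two questions are left unanswered by this proof.
\begin{description}
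\item[(1)] Our reduction, like the original one, needs numbers written in binary. Does hardness persist for polynomially bounded integer coordinates? This was asked in \cite{afm}.
\item[(2)] Feasibility of a single monotone pass can be decided in polynomial time, and three passes make the problem NP-complete. What is the complexity for two?
\end{description}

\end{document}
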